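\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bd}{\mathbf d}
\newcommand{\sk}{\mathrm{skew}}
\newcommand{\Rc}{\mathrm{Rc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The momentum map theorem for BHE 3-folds]{Pluriclosed 3-folds with vanishing Bismut Ricci form: A short proof of the momentum map theorem}
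\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Lahdili and Lee proved that the 6th order PDE governing quasi-regular Bismut--Hermitian--Einstein 3-folds is the vanishing of a momentum map for an explicit formal K\"ahler structure. We give a short proof of their theorem, in which the PDE is never linearized. We show that their K\"ahler form is the fibre integral of the squares of two closed $2$-forms, so that its closedness and the momentum identity both follow from Stokes' theorem. The hypothesis $H^1(M,\R)=0$ is not needed. We also shorten the deduction of their rigidity theorem for the Samelson geometries.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is called \emph{Bismut--Hermitian--Einstein} (BHE) if it is pluriclosed and its Bismut Ricci form vanishes. These metrics play the part of Calabi--Yau metrics on non-K\"ahler manifolds. In complex dimension $2$, the compact non-K\"ahler examples are Hopf surfaces \cite{GI}. In complex dimension $3$, the classical examples are quotients of the \emph{Samelson geometries} $SU(2)\times SU(2)$ and $SU(2)\times\R^3$, and others have been found in \cite{ALL,ALLR}. The $3$-dimensional theory rests on the following reduction.

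\begin{thm}\label{thm:ABLS}\cite[Thm.~1.1 and Cor.~1.2]{ABLS}
A compact non-K\"ahler BHE 3-fold $(N,J_N,g_N)$ carries commuting holomorphic Killing fields $V,J_NV$ without zeroes. Transversally to them there are a K\"ahler metric, with scalar curvature $R>0$ and Ricci tensor $\Rc$, and a closed primitive $(1,1)$-form $\theta$, such that
\begin{equation}\label{box}
\Delta R+\tfrac12R^2-\|\Rc\|^2-\|\theta\|^2=0 ,
\end{equation}
where $\|\cdot\|$ is the tensor norm. Moreover, $N$ is isometrically covered by a Samelson geometry if and only if $h^{1,1}_{\rm BC}(N)=2$ and $R$ is constant.
\end{thm}

Apostolov, Lahdili and Lee \cite{ALL} consider \eqref{box} in every dimension. Let $(M,J_0,\omega)$ be a compact connected K\"ahler manifold or orbifold of complex dimension $n\ge2$, with $[\omega]=2\pi\alpha$, and let $\beta\in H^{1,1}(M,\R)$ satisfy $\beta\cdot\alpha^{n-1}=0$. The problem is to find a K\"ahler metric in $2\pi\alpha$ with
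\begin{equation}\label{PDE}
\Delta R+\tfrac12R^2-\|\Rc\|^2-\|\theta\|^2=c_{\alpha,\beta},\qquad R>0 .
\end{equation}
Here $\theta$ is the harmonic form in $2\pi\beta$ for the unknown metric, and $c_{\alpha,\beta}=2n(n-1)(c_1^2+\beta^2)\cdot\alpha^{n-2}/\alpha^n$. Their general theory is built on the following analogue of the theorem of Fujiki \cite{fujiki} and Donaldson \cite{donaldson}. The purpose of this note is to give it a simpler proof.

\begin{thm}\label{thm:main}\cite[Thms.~1.2 and 3.1]{ALL} (see Theorem~\ref{thm:GIT})
Equation \eqref{PDE} is the vanishing of the momentum map for the action of the Hamiltonian group of $\omega$ on a formal K\"ahler manifold $(\cJ^+_\omega,\bO)$ of complex structures with positive scalar curvature.
\end{thm}

The proof in \cite{ALL} differentiates the left side of \eqref{PDE} term by term. It uses the variations of the Ricci form, the scalar curvature, the Laplacian, the codifferential and $\theta$, and recombines them with the contracted Bianchi identity, a Bochner formula and repeated integrations by parts. The closedness of $\bO$ is deduced afterwards, assuming $H^1(M,\R)=0$.

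We start from $\bO$ instead. For a family of complex structures parametrized by $U$, we extend the Ricci form and $\theta$ to closed $2$-forms $\tilde\rho,\tilde\theta$ on $U\times M$, and we check that
\begin{equation}\label{key}
\bO=-\int_M(\tilde\rho^{\,2}+\tilde\theta^{\,2})\wedge\omega^{[n-1]},\qquad \omega^{[k]}:=\omega^k/k! .
\end{equation}
Thus $\bO$ is closed, whatever $H^1(M,\R)$ is. A single contraction of \eqref{key} with a Hamiltonian field then produces the left side of \eqref{PDE}.

The method of obtaining momentum maps from equivariant fibre integrals is due to Dervan--Hallam \cite{DH}, and a fibre integral formula for the scalar curvature problem is already in \cite{fujiki}; see \cite{eum} for an approach through Quillen metrics. As explained in \cite{ALL}, the results of \cite{DH} cover only $\beta=0$ and leave the positivity of the closed form undecided, so they do not give Theorem~\ref{thm:main}. What we add is the extension $\tilde\theta$ and the identity \eqref{key}. No result of \cite{ALL} or \cite{DH} is used in the proofs.

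\medskip
The theorem is applied in \cite{ALL} to obtain a rigidity result.

\begin{thm}\label{thm:rigid}\cite[Thm.~1.4]{ALL}
Let $N$ be a compact non-K\"ahler BHE 3-fold on which $V,J_NV$ generate a free action of a $2$-torus. Then $h^{1,1}_{\rm BC}(N)=2$ if and only if $N$ is isometrically covered by a Samelson geometry.
\end{thm}

In Section~\ref{s:rigid} we deduce it from Theorems~\ref{thm:ABLS} and \ref{thm:main}, as \cite{ALL} does, but without computing Futaki invariants and without Atiyah's classification of bundles on an elliptic curve. The explicit examples of \cite[Thms.~1.5 and 1.6]{ALL} are independent of these two theorems and are not treated here.

\section{The space of compatible complex structures}\label{s:setup}

\subsection{Conventions}
The symplectic form $\omega$ is fixed. Let $\cJ$ be the set of $\omega$-compatible integrable complex structures for which $\beta$ has type $(1,1)$. Each $J\in\cJ$ determines a K\"ahler metric $g=\omega(\cdot,J\cdot)$, with Levi-Civita connection $\nabla$, codifferential $\delta$, Laplacian $\Delta=d\delta+\delta d$, Green operator $\G$, Ricci form $\rho$ and scalar curvature $R=2\Lambda\rho$. The harmonic form $\theta\in2\pi\beta$ is primitive of type $(1,1)$ and depends smoothly on $J$. We write $(\cdot,\cdot)$ for the usual $L^2$ product of forms, Hermitian on complex forms. On $1$-forms we put $Ja=-a\circ J$, so that
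\begin{equation}\label{sigma}
\sigma(a,b):=\int_Ma\wedge b\wedge\omega^{[n-1]}=(Ja,b).
\end{equation}
This is the symplectic pairing of Atiyah--Bott \cite{AB}, and it does not depend on $J$.

The Hamiltonian field $X_h=J\operatorname{grad}h$ satisfies $\iota_{X_h}\omega=-dh$. The flow of a symplectic field $X$ acts on $\cJ$ by $\phi\cdot J=\phi_*J\phi_*^{-1}$, with velocity $\hat X=-\cL_XJ$.

The proof of Theorem~\ref{thm:main} uses only local tensor identities, Stokes' theorem and Hodge theory, so it is the same for manifolds and orbifolds.

\subsection{The formal Hermitian structure}
The velocity $A$ of a path in $\cJ$ is $g$-symmetric and anticommutes with $J$; in particular it is trace-free. The same holds for $JA$. With $e_k$ an orthonormal frame, put
\[
\delta A=-\sum_k g\big((\nabla_{e_k}A)e_k,\cdot\big),\qquad
(\theta A)^{\sk}=\tfrac12\big(\theta(A\cdot,\cdot)+\theta(\cdot,A\cdot)\big).
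\]
As $A$ exchanges $T^{1,0}$ and $T^{0,1}$, we have $(\theta A)^\sk=\kappa(A)+\overline{\kappa(A)}$ with $\kappa(A)$ of type $(0,2)$. Directly from the definitions,
\begin{equation}\label{linear}
(JA)(JB)=AB,\qquad \delta(JA)=J\delta A,\qquad \kappa(JA)=i\kappa(A).
\end{equation}
The metric, the $2$-form and the map introduced in \cite{ALL} are
\begin{align}
\bg(A,B)&=\frac14\int_MR\tr(AB)\,\omega^{[n]}+\frac12(\delta A,\delta B)+4\big(\G(\theta A)^\sk,(\theta B)^\sk\big),\label{g}\\
\bO(A,B)&=\bg(JA,B),\label{Omega}\\
\langle\bmu(J),h\rangle&=-\int_Mh\Big(\tfrac12(\Delta R-c_{\alpha,\beta})\,\omega^{[n]}+(\rho^2+\theta^2)\wedge\omega^{[n-2]}\Big).\label{mu}
\end{align}

Let $\cJ_\omega\subset\cJ$ consist of the compatible structures of the form $\phi\cdot J_0$ with $\phi\in{\rm Diff}_0(M)$. It is a formal complex manifold for $A\mapsto JA$, see \cite[Ch.~9]{gauduchon}. Let $\cJ^+_\omega$ be its open subset where $R>0$. By Moser's lemma, the K\"ahler structures $(J,\omega)$ with $J\in\cJ_\omega$ are, up to isotopy, the K\"ahler metrics of $(M,J_0)$ in $2\pi\alpha$. A real $(1,1)$-form $\psi$ satisfies $\psi^2\wedge\omega^{[n-2]}=\big((\Lambda\psi)^2-\frac12\|\psi\|^2\big)\omega^{[n]}$. Hence the solutions of \eqref{PDE} correspond to the zeroes of $\bmu$ in $\cJ_\omega^+$.

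\subsection{Families}
As usual, an identity between differential forms on $\cJ$ means an identity between their pullbacks by every smooth family $J_t\in\cJ$, with $t$ in an open set $U\subset\R^m$. We write $\partial_j=\partial/\partial t_j$ and $A_j=\partial_jJ$. The exterior derivative of $U$ and of $U\times M$ is denoted by $\bd$, and that of $M$ by $d$.

\begin{defn}\label{d:ham}
Let $J(t)$ be a path in $\cJ$, let $h\in C^\infty(M)$, and let $\phi_s$ be the flow of $X=X_h$. The associated \emph{Hamiltonian family} is $J_{(t_1,t_2)}=\phi_{t_1}\cdot J(t_2)$. It has $A_1=\hat X$, and it is invariant under the flow of the vector field $K=\partial_1+X$ on $U\times M$.
\end{defn}

\section{The momentum map from a fibre integral}

The precise form of Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:GIT}
The form $\bO$ is closed on $\cJ$, the map $\bmu$ is ${\rm Ham}_\omega$-equivariant, and
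\begin{equation}\label{momentum}
-\bd\langle\bmu,h\rangle=\bO(\hat X_h,\cdot)\qquad\text{for all } h\in C^\infty(M).
\end{equation}
The tensor $\bg$ is Hermitian, and is positive definite where $R>0$. In particular, $(\cJ^+_\omega,\bO)$ is a formal K\"ahler manifold on which ${\rm Ham}_\omega$ acts with momentum map $\bmu$.
\end{thm}

We need three lemmas. The first is the formal mechanism of \cite{DH}, and the other two apply it to $\rho$ and to $\theta$.

Fibre integration $\int_M$ sends $dt_I\wedge\nu$ to $dt_I\int_M\nu$ if $\nu$ has top degree along $M$, and kills the terms of lower degree along $M$. It commutes with $\bd$ by Stokes' theorem, and $\int_M\iota_{\partial_j+X}=\iota_{\partial_j}\int_M$ for any $X$ tangent to $M$. For a closed $2$-form $F$ on $U\times M$, set
\[
\bO_F=-\int_MF^2\wedge\omega^{[n-1]}.
\]
Let $F_t$ and $a_j$ be the restrictions of $F$ and $\iota_{\partial_j}F$ to $\{t\}\times M$. We call the $1$-forms $a_j$ the \emph{mixed components} of $F$. Cartan's formula gives $da_j=\partial_jF_t$.

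\begin{lemma}\label{l:formal}
The $2$-form $\bO_F$ on $U$ is closed, and
\begin{equation}\label{components}
\bO_F(\partial_1,\partial_2)=2\sigma(a_1,a_2)-2\int_MF(\partial_1,\partial_2)\,(\Lambda F_t)\,\omega^{[n]} .
\end{equation}
If $K=\partial_1+X_h$ satisfies $\iota_KF=-\bd u$ for a function $u$ on $U\times M$, then
\begin{equation}\label{contraction}
\iota_{\partial_1}\bO_F=\bd\int_M\big(2uF\wedge\omega^{[n-1]}+hF^2\wedge\omega^{[n-2]}\big).
\end{equation}
\end{lemma}

\begin{proof}
The integrand of $\bO_F$ is closed, hence so is $\bO_F$. Formula \eqref{components} follows from $\iota_{\partial_2}\iota_{\partial_1}F^2=2F(\partial_1,\partial_2)F-2\,\iota_{\partial_1}F\wedge\iota_{\partial_2}F$. Formula \eqref{contraction} is the fibre integral of
\[
-\iota_K\big(F^2\wedge\omega^{[n-1]}\big)=2\,\bd u\wedge F\wedge\omega^{[n-1]}+\bd h\wedge F^2\wedge\omega^{[n-2]}.\qedhere
\]
\end{proof}

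\begin{lemma}\label{l:rho}
For any family in $\cJ$, there is a closed $2$-form $\tilde\rho$ on $U\times M$ which restricts to $\rho$ on the fibres and satisfies
\[
\bO_{\tilde\rho}(\partial_1,\partial_2)=\frac14\int_MR\tr(JA_1A_2)\,\omega^{[n]}+\frac12\big(\delta(JA_1),\delta A_2\big).
\]
For a Hamiltonian family, $\iota_K\tilde\rho=-\frac12\bd(\Delta h)$.
\end{lemma}

\begin{proof}
On the pullback of $TM$ to $U\times M$, consider the connection
\[
D_Y=\nabla_Y\quad(Y\in TM),\qquad D_{\partial_j}=\partial_j-\tfrac12JA_j ,
\]
with curvature $\cR(\xi,\zeta)=[D_\xi,D_\zeta]-D_{[\xi,\zeta]}$. We have $DJ=0$, since $\nabla J=0$ and $[JA_j,J]=2A_j$. So the Chern--Weil form $\tilde\rho:=\frac12\tr(J\cR)$ is closed, and it restricts to $\rho$ on the fibres. Its other components are
\begin{equation}\label{rho-components}
\tilde\rho(\partial_1,\partial_2)=-\tfrac14\tr(JA_1A_2),\qquad a_j=-\tfrac12\delta A_j .
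\end{equation}
Indeed, the first equality follows from
\[
\cR(\partial_1,\partial_2)=-\tfrac12[A_1,A_2]+\tfrac14[JA_1,JA_2]=-\tfrac14[A_1,A_2].
\]
For the second, note that $\cR(\partial_j,Y)=(\partial_j\nabla)_Y+\frac12\nabla_Y(JA_j)$ and $\dot g:=\partial_jg=-g(JA_j\cdot,\cdot)$. The Koszul formula for $\partial_j\nabla$ has three terms. The one containing $\nabla_Y\dot g$ cancels against $\frac12\nabla_Y(JA_j)$, leaving
\[
2g\big(\cR(\partial_j,Y)Z,W\big)=(\nabla_Z\dot g)(W,Y)-(\nabla_W\dot g)(Z,Y).
\]
Taking $Z=Je_k$, $W=e_k$ and summing gives $4a_j(Y)=-2\sum_k(\nabla_{e_k}\dot g)(Je_k,Y)=-2\,\delta A_j(Y)$. This proves \eqref{rho-components}. Substituting in \eqref{components}, and using \eqref{sigma} and \eqref{linear}, we obtain the formula for $\bO_{\tilde\rho}$.

For a Hamiltonian family, the flow of $K$ preserves $J$, $\omega$ and the product structure of $U\times M$, hence also $D$. In other words, $[\cL_K,D_\xi]=D_{[K,\xi]}$, where $\cL_K=\partial_1+\cL_X$. Therefore $\iota_K\cR=-DQ$ for the endomorphism
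\[
Q:=D_K-\cL_K=\nabla X-\tfrac12JA_1 .
\]
Since $\tr(JQ)=\operatorname{div}(JX)+\frac12\tr A_1=\Delta h$, we get $\iota_K\tilde\rho=-\frac12\bd(\Delta h)$.
\end{proof}

\begin{lemma}\label{l:theta}
For any family in $\cJ$, there is a closed $2$-form $\tilde\theta$ on $U\times M$ which restricts to $\theta$ on the fibres and satisfies
\[
\bO_{\tilde\theta}(\partial_1,\partial_2)=4\big(\G(\theta JA_1)^\sk,(\theta A_2)^\sk\big).
\]
For a Hamiltonian family, it can be chosen so that $\iota_K\tilde\theta=0$.
\end{lemma}

\begin{proof}
Let $\cE$ be the space of $1$-forms $b$ on $M$ such that $b\wedge\omega^{[n-1]}$ is exact. It depends only on $\omega$, and it is $\sigma$-orthogonal to the closed $1$-forms. If $\psi$ is an exact primitive $2$-form and $J\in\cJ$ is arbitrary, then
\begin{equation}\label{primitive}
b=\delta\G\psi\quad\text{satisfies}\quad db=\psi,\quad b\text{ and }Jb\text{ are coexact},\quad b\in\cE .
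\end{equation}
Indeed, $\delta Jb=\Lambda db=0$ by the K\"ahler identities, and $Jb$ is orthogonal to the harmonic $1$-forms because $J$ preserves them. So $Jb$ is coexact, and $b\wedge\omega^{[n-1]}=\pm*Jb$ is exact.

We first construct $\tilde\theta$ with mixed components in $\cE$. Let the subscript $0$ refer to the fixed structure $J_0$, and put
\[
\tilde\theta=\theta_0+\bd\eta,\qquad \eta=\delta_0\G_0(\theta-\theta_0),
\]
where $\eta$ is viewed as a $1$-form on $U\times M$. The forms $\theta-\theta_0$ and $\partial_j\theta$ are exact and primitive. By \eqref{primitive}, $\tilde\theta$ restricts to $\theta$ and $a_j=\delta_0\G_0\partial_j\theta\in\cE$.

For a Hamiltonian family, we apply this construction to the path $J(t_2)$ only, and pull the result back by $(t_1,t_2,x)\mapsto(t_2,\phi_{-t_1}(x))$. This gives a closed extension of $\theta$ with $\iota_K\tilde\theta=0$. We have $a_2\in\cE$ because $\phi_{-t_1}$ preserves $\omega$. We also have $a_1=-\iota_X\theta\in\cE$, because contracting $\theta\wedge\omega^{[n-1]}=0$ with $X$ gives $\iota_X\theta\wedge\omega^{[n-1]}=d(h\,\theta\wedge\omega^{[n-2]})$.

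It remains to evaluate $\bO_{\tilde\theta}$ at a point $t$. Using now the structure $J_t$, put $b_j=\delta\G\,\partial_j\theta$. Both $a_j$ and $b_j$ lie in $\cE$, and their difference is closed. As $\Lambda\theta=0$, formula \eqref{components} becomes
\[
\bO_{\tilde\theta}(\partial_1,\partial_2)=2\sigma(a_1,a_2)=2\sigma(b_1,b_2).
\]
By \eqref{primitive}, the form $\gamma_j=b_j^{0,1}=\frac12(b_j-iJb_j)$ is coexact, so $\gamma_j=\G\Delta\gamma_j=2\bar\partial^*\G\bar\partial\gamma_j$. Differentiating $\theta(J\cdot,\cdot)+\theta(\cdot,J\cdot)=0$ and taking the $(0,2)$-part gives $\kappa(A_j)=i(\partial_j\theta)^{0,2}=i\bar\partial\gamma_j$. Hence, by \eqref{linear},
\[
4\big(\G(\theta JA_1)^\sk,(\theta A_2)^\sk\big)=8\re\big(i\G\bar\partial\gamma_1,\bar\partial\gamma_2\big)=4\re(i\gamma_1,\gamma_2)=2(Jb_1,b_2),
\]
which is $2\sigma(b_1,b_2)$ by \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GIT}]
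By Lemmas~\ref{l:rho} and \ref{l:theta}, the pullback of $\bO$ by any family is $\bO_{\tilde\rho}+\bO_{\tilde\theta}$. This is \eqref{key}, and $\bO$ is closed by Lemma~\ref{l:formal}. For a Hamiltonian family, apply \eqref{contraction} to $\tilde\rho$ with $u=\frac12\Delta h$ and to $\tilde\theta$ with $u=0$. As $\Delta$ is self-adjoint,
\[
\iota_{\partial_1}\bO=\bd\int_M\Big(\tfrac12R\,(\Delta h)\,\omega^{[n]}+h\,(\rho^2+\theta^2)\wedge\omega^{[n-2]}\Big)=-\bd\langle\bmu,h\rangle .
\]
Evaluating on $\partial_2$ at $t_1=0$ gives \eqref{momentum} along the arbitrary path $J(t)$.

A Hamiltonian diffeomorphism $\phi$ fixes $\beta$ and is an isomorphism from $(J,\omega)$ to $(\phi\cdot J,\omega)$. So it preserves $\bO$, and $\langle\bmu(\phi\cdot J),h\rangle=\langle\bmu(J),h\circ\phi\rangle$. Finally, $\bg$ is Hermitian by \eqref{linear}, and it is positive definite where $R>0$ because $\G\ge0$.
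\end{proof}

\begin{rmk}
The ingredients of Lemma~\ref{l:rho} are known. The second equality in \eqref{rho-components} is the curvature form of the standard variation $\dot\rho=-\frac12d\delta\dot J$; see \cite[Ch.~9]{gauduchon} and \cite{GPST}, and \cite[\S5.1]{goto} for a derivation through the mixed curvature. The endomorphism $Q$ is, up to sign, the moment of an invariant connection \cite[\S7.1]{BGV}.
\end{rmk}

\section{Application to regular BHE 3-folds: Proof of Theorem~\ref{thm:rigid}}\label{s:rigid}

\subsection{Holomorphic vector fields and harmonic $1$-forms}
We need the following part of \cite[Cor.~1.3]{ALL}. Its proof is the standard argument that the stabilizer of a zero of a momentum map is reductive.

\begin{prop}\label{p:matsushima}
Suppose that $(J,\omega)$ solves \eqref{PDE}. Let $\mathfrak h$ be the Lie algebra of real holomorphic vector fields, and $\mathfrak k\subset\mathfrak h$ the subalgebra of Killing fields. Then $\mathfrak h=\mathfrak k+J\mathfrak k$. In particular, $\mathfrak h$ is reductive.
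\end{prop}

\begin{proof}
Let $Z\in\mathfrak h$. By the $dd^c$-lemma, $\cL_Z\omega=-dd^ch=\cL_{JX_h}\omega$ for some function $h$. So $Z=Y+JX_h$ with $Y$ symplectic, and $\cL_ZJ=0$ reads $\hat Y=-J\hat X_h$. The flow of $Y$ moves $J$ through zeroes of $\bmu$, so \eqref{momentum} gives
\[
0=\bO(\hat X_h,\hat Y)=-\bg(\hat Y,\hat Y).
\]
Hence $\hat Y=\hat X_h=0$, that is, $Y,X_h\in\mathfrak k$. Thus $\mathfrak h$ is a quotient of $\mathfrak k\otimes\C$, and $\mathfrak k$ is the Lie algebra of a compact group.
\end{proof}

Bochner's method replaces the case by case study of elliptic ruled surfaces in \cite{ALL}.

\begin{lemma}\label{l:bochner}
Let $S$ be a compact K\"ahler surface satisfying \eqref{box} with $R>0$. If $b_1(S)>0$, then $R$ is constant.
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_1,\lambda_2,\lambda_2$ be the eigenvalues of $\Rc$. Then
\[
\tfrac12R^2-\|\Rc\|^2=4\lambda_1\lambda_2,\qquad R\,\Rc-2\lambda_1\lambda_2\,{\rm Id}=2\,\Rc^2 .
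\]
A non-zero harmonic $1$-form $\xi$ satisfies $-\frac12\Delta|\xi|^2=|\nabla\xi|^2+\Rc(\xi,\xi)$. Multiplying \eqref{box} by $-\frac12|\xi|^2$ and integrating, we get
\[
0=\int_S\Big(R\,|\nabla\xi|^2+2\,|\Rc(\xi)|^2+\tfrac12\|\theta\|^2|\xi|^2\Big)\omega^{[2]} .
\]
So $\xi$ is parallel and has no zeroes. It follows that $\lambda_1\lambda_2=0$ and $\theta=0$, and \eqref{box} becomes $\Delta R=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $\pi:N\to S$ be the quotient by the torus, so that $S$ is a smooth compact K\"ahler surface satisfying \eqref{box}. By Theorem~\ref{thm:ABLS}, it suffices to show that $R$ is constant when $h^{1,1}_{\rm BC}(N)=2$. By Lemma~\ref{l:bochner}, we may assume $b_1(S)=0$. Since $R>0$, all plurigenera of $S$ vanish \cite{yau}, so $S$ is rational by Castelnuovo's criterion \cite[Ch.~VI]{BHPV}.

The map $\pi^*:H^{1,1}(S)\to H^{1,1}_{\rm BC}(N)$ is injective. Indeed, if $\pi^*\psi=dd^cf$, then $f$ is harmonic on the fibres, which are compact complex curves, so $f$ descends to $S$. Hence $b_2(S)=h^{1,1}(S)\le2$, and $S$ is either $\PP^2$ or $\PP(\mathcal O\oplus\mathcal O(k))\to\PP^1$ with $k\ge0$.

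For $k\ge1$, the algebra $\mathfrak h=H^0(\PP^1,\mathcal O(k))\rtimes\mathfrak{gl}_2(\C)$ is not reductive, which contradicts Proposition~\ref{p:matsushima}. For $\PP^2$ and $\PP^1\times\PP^1$, the same proposition gives $\dim_\R\mathfrak k\ge\dim_\C\mathfrak h$. The identity component of the group of holomorphic isometries is therefore conjugate to the maximal compact subgroup $PU(3)$ or $PU(2)\times PU(2)$, respectively. It acts transitively, so $R$ is constant. \qed

\end{document}
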